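\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{Problem*}{Problem}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\OD}{\mathcal O(\mathbb D)}
\newcommand{\MD}{\mathcal M(\mathbb D)}
\newcommand{\Tate}{k\langle z\rangle}
\newcommand{\kt}{\widetilde k}
\DeclareMathOperator{\ord}{ord}
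\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Sm}{Sm}

\title{Hilbert's tenth problem for analytic and meromorphic\\ functions on non-archimedean discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We prove that no algorithm decides whether a polynomial equation with coefficients in $\Z[z]$ has a solution in analytic functions on the open unit disc of $\C_p$. The same holds for the closed unit disc, and for meromorphic functions on either disc. No predicate for constants or for the order of vanishing is added to the language.

With one topologically nilpotent constant allowed among the coefficients, the results hold over every complete algebraically closed non-archimedean field, in every characteristic. The result for rings extends to all rigid spaces carrying a function with nonzero differential at a smooth point, and the result for fields extends to all integral affinoids of positive dimension. The integers are encoded as winding numbers of units on an annulus. The passage from rings to fields uses Fermat curves and the arithmetic--geometric mean.
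\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Davis--Putnam--Robinson \cite{DPR} and Matiyasevich \cite{Mat}, there is no algorithm that decides whether a polynomial equation has a solution in integers. Denef \cite{Denef78,Denef79} proved the analogous statement for polynomial rings. It was extended to non-archimedean entire functions by Lipshitz--Pheidas in characteristic zero and by Garcia-Fritz--Pasten in positive characteristic:

\begin{theorem*}(\cite{LP,GFP15})
Let $k$ be a complete algebraically closed non-archimedean field. No algorithm decides whether a system of polynomial equations with coefficients in $\Z[z]$ has a solution in entire functions of $z$ over $k$.
\end{theorem*}

At the other extreme, the ring of germs of analytic functions at a point is decidable in characteristic zero; see \cite{Kochen}. Between a point and the whole line lies the disc:

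\begin{Problem*}[Hilbert's tenth problem on a $p$-adic disc]
Is there an algorithm that decides whether a system of polynomial equations with coefficients in $\Z[z]$ has an analytic solution on the unit disc of $\C_p$? Is there one for meromorphic solutions?
\end{Problem*}

We refer to \cite{Rubel,PZ} for this circle of questions. The one-variable cases listed by Pheidas--Vidaux in \cite[\S1]{PV} all concern functions on the whole line, and those for meromorphic functions need an extra predicate for vanishing at the origin. We know of no earlier result that answers either question. In this paper we answer both in the negative.

Fix an algebraically closed field $k$, complete for a nontrivial non-archimedean absolute value, and an element $\pi\in k$ with $0<|\pi|<1$. Let
\[
\D=\{a\in k:|a|<1\}.
\]
We write $\OD$ and $\MD$ for the analytic and the meromorphic functions on $\D$, and $\Tate$ for the Tate algebra of analytic functions on the closed unit disc. For a commutative ring $R$ with distinguished elements $\pi$ and $z$, \emph{Hilbert's tenth problem for $R$ with coefficients in $\Z[\pi,z]$} asks for an algorithm that decides the solvability in $R$ of finite systems of polynomial equations, whose coefficients are given as integer polynomials in $\pi$ and $z$. When $k=\C_p$ we take $\pi=p$, so that the coefficients lie in $\Z[z]$.

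Our first result treats rings of analytic functions:

\begin{introthm}(Theorem \ref{rings})\label{A}
Let $R$ be any subring of $\OD$ containing $\pi$, $\pi^{-1}$ and $z$. Then Hilbert's tenth problem for $R$ with coefficients in $\Z[\pi,z]$ is undecidable.
\end{introthm}

Thus the problem is undecidable for $\OD$, for $\Tate$, for overconvergent functions and for bounded analytic functions. It is also undecidable for the corresponding rings over any complete subfield containing $\pi$, such as $\Q_p$. One reduction serves for all these rings: each system that we construct either has a polynomial solution, or has no analytic solution on $\D$ at all.

\begin{Remark*}[\textbf{The integers need not be Diophantine}]
For functions on the whole line, a standard approach is to define the constants by Picard's theorem and then to define $\Z$ among them. On a disc this approach can fail. Suppose that $k$ has characteristic zero. The field $\Frac\Tate$ is large by a theorem of Pop \cite{Pop}, so it has no infinite proper Diophantine subfield by a theorem of Fehm \cite{Fehm}. Hence neither $k$ nor $\Z$ is Diophantine in it. Our integers live in the value group.
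\end{Remark*}

Since a small disc suffices, we obtain the following:

\begin{introcor}(Corollary \ref{spaces})
Let $X$ be a rigid analytic space over $k$, and suppose that some $f\in\mathcal O(X)$ has nonzero differential at a smooth point of $X$. Then, for a suitable $z\in k+kf$, Hilbert's tenth problem for $\mathcal O(X)$ with coefficients in $\Z[\pi,z]$ is undecidable.
\end{introcor}

The proof of Theorem \ref{A} rests on units and divisibility, which carry no information in a field. Our second result shows that enough of both can be recovered:

\begin{introthm}(Theorem \ref{fields})\label{C}
Let $K$ be any field with
\[
\Tate\subseteq K\subseteq\MD.
\]
Then Hilbert's tenth problem for $K$ with coefficients in $\Z[\pi,z]$ is undecidable. In particular, Hilbert's tenth problem with coefficients in $\Z[z]$ is undecidable for the fields of meromorphic functions on the open and on the closed unit disc of $\C_p$.
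\end{introthm}

\begin{introcor}(Corollary \ref{affinoids})
Let $A$ be a $k$-affinoid algebra which is a domain of positive dimension. Then, for a suitable $z\in A$, Hilbert's tenth problem for $\Frac A$ with coefficients in $\Z[\pi,z]$ is undecidable.
\end{introcor}

\begin{Remark*}[\textbf{Systems versus single equations}]
For $f,g\in\MD$, comparing orders at the origin shows that $f^2=zg^2$ only if $f=g=0$. Hence Theorems \ref{A} and \ref{C} remain true when the input is a single equation.
\end{Remark*}

\subsection*{Previous results and comparison}
\begin{enumerate}[leftmargin=*]
\item \textbf{Entire functions versus functions on a disc.}
The use of Pell equations over rings of functions goes back to Denef \cite{Denef78,Denef79}. A non-archimedean entire function without zeros is constant, and a similar rigidity forces the entire solutions of the Pell equation to be polynomials. This underlies \cite{LP,GFP15}. On a disc the solutions move in infinite-dimensional families, and we do not try to cut these down. We use only that each solution has a winding number, and we give a condition that multiplies two winding numbers. The condition is the same in all characteristics.

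\item \textbf{Meromorphic functions.}
Vidaux \cite{Vidaux} in characteristic zero, and Pasten \cite{Pasten} in odd characteristic, proved undecidability for meromorphic functions on the whole line, in a language with a predicate for vanishing at the origin. Theorem \ref{C} concerns different fields and uses no such predicate. One of its ingredients, Lemma \ref{Fermat}, is an instance of the principle behind Berkovich's Picard theorem \cite[\S4.5]{Berk}: the image of a disc in a curve of positive genus with good reduction lies in one residue class. We also use an equation of the type introduced by J.~Robinson \cite{JR} to define valuation rings. Modelling the integers by the values of a valuation is familiar from the work of Pheidas \cite{Ph91}, where the valuation is an order of vanishing.

\item \textbf{Complex analytic functions.}
Undecidability has been proved for exponential polynomials of finite order \cite{CGPPV}, for rings of lacunary entire functions of finite order \cite{GFP23}, and for functions of several variables in a language with an evaluation predicate \cite{PV}. The method of this paper does not apply over $\C$. It depends on the fact that an invertible function on a non-archimedean disc has constant absolute value.
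\end{enumerate}

\subsection*{Strategy of proofs}
Theorem \ref{A}: Let $t$ be a unit of absolute value less than $1$. We represent an integer $n$ by any unit of absolute value $|t|^n$, so that addition of integers is multiplication of units. To multiply integers, consider the equation $x^2+bxy+y^2=1$, where $b$ maps $\D$ isomorphically onto a large disc. The double cover $u+u^{-1}=b$ is an annulus, and $x+uy$ is a unit on it. Hence $|x+uy|=|u|^n$ for a single integer $n$. We choose $b$ so that $u=c$ at one marked point and $u=ct$ at another, and read off both $|t|^n$ and $|c|^n$. This is Proposition \ref{power}.

Theorem \ref{C}: In Proposition \ref{bounded} we give equations that force a meromorphic function to be analytic. They also force it to be bounded by $1$, whereas the solutions used for Theorem \ref{A} have norms that grow with the integers they represent. We resolve this by making $t$ an unknown. Any given integer solution is then represented within a fixed bound, once $|t|$ is close enough to $1$. What remains is to exclude the limiting case $|t|=1$ without excluding any $|t|<1$. We do this in Proposition \ref{small}, where the arithmetic--geometric mean turns an arbitrarily weak inequality $|t|<1$ into one of a fixed size.

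\section{Functions on the open unit disc}\label{background}

We collect the facts from non-archimedean analysis that we need; see \cite[Chapter 6]{Robert} and \cite{BGR}. We write $k^\circ$ for the valuation ring of $k$ and $\kt$ for its residue field. The group $|k^\times|$ is divisible and dense in $\mathbb R_{>0}$.

\subsection{Gauss norms}
For $r\in|k^\times|$, let $T_r$ be the ring of series $\sum c_nz^n$ with $|c_n|r^n\to0$. It is a principal ideal domain, and its maximal ideals are the ideals $(z-a)$ with $|a|\le r$. Inside $k((z))$, we set
\[
\Tate=T_1,\qquad \OD=\bigcap_{r<1}T_r,\qquad \MD=\bigcap_{r<1}\Frac T_r.
\]
An element of $\MD$ without poles in $\D$ belongs to $\OD$.

For $a\in\D$, $0<r<1$ and $f=\sum c_n(z-a)^n\in\OD$, let
\[
|f|_{a,r}=\max_n|c_n|r^n.
\]
The same formula defines a multiplicative norm on $T_{r'}$ for $r'\ge\max\{|a|,r\}$, and hence an absolute value on $\MD$. These absolute values have the following properties.
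\begin{enumerate}[label=(N\arabic*)]
\item For $f\ne0$, the function $r\mapsto|f|_{a,r}$ is continuous. Each interval $(0,r_0]$ with $r_0<1$ is a finite union of intervals on which this function has the form $Cr^j$, with $C\in|k^\times|$ and $j\in\Z$. For small $r$ we have $j=\ord_af$.
\item If $|a|\le r$, then $|f|_{a,r}=|f|_{0,r}$.
\item If $r=|\rho|$ with $\rho\in k$, then the residue field of $|\cdot|_{a,r}$ is the rational function field $\kt(s)$, where $s$ is the class of $(z-a)/\rho$.
\end{enumerate}

\subsection{Units}
For $f=\sum c_nz^n\in\OD$, we put $\|f\|=\sup_n|c_n|=\sup_{r<1}|f|_{0,r}$, which may be infinite.

\begin{Lemma}\label{units}
\begin{enumerate}[label=(\roman*)]
\item Let $U$ be a Laurent series that converges and has no zeros on an annulus $r_1<|u|<r_2$. Then there are $C>0$ and $n\in\Z$ such that $|U(u)|=C|u|^n$ on the whole annulus.
\item A function $f\in\OD$ is a unit if and only if $\|f\|=|f(0)|\neq0$. In this case $|f(a)|=\|f\|$ for every $a\in\D$.
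\end{enumerate}
\end{Lemma}

\begin{proof}
Write $U=\sum c_nu^n$. If $\max_n|c_n|r^n$ is attained at two indices, then $r\in|k^\times|$, and $U$ has a zero of absolute value $r$ by the theory of the Newton polygon. Hence, for every $r\in(r_1,r_2)$, the maximum is attained at exactly one index. This index is locally constant in $r$, and therefore constant. This proves (i).

If $f=\sum c_nz^n$ is a unit, apply the same argument on $0<|z|<1$. The dominant index is $0$ for small $r$, so $|c_n|r^n<|c_0|$ for all $n\geq1$ and $r<1$. This gives $|f(a)|=|c_0|=\|f\|$. Conversely, $1+zk^\circ[[z]]$ is a multiplicative group contained in $\OD$.
\end{proof}

In particular, $\|\cdot\|$ is multiplicative on units. Also, if $f$ is a unit and $\|g\|<\|f\|$, then $f+g$ is a unit of norm $\|f\|$.

\begin{Lemma}\label{inverse}
Let $b=b_0+zv$, where $b_0\in k$ and $v$ is a unit of $\OD$. Then $b$ maps $\D$ bijectively onto the disc $|w-b_0|<\|v\|$, and the inverse map is a power series converging on that disc.
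\end{Lemma}

\begin{proof}
The series $zv/v(0)$ lies in $z+z^2k^\circ[[z]]$. This set is a group under composition, and its elements map $\D$ into $\D$.
\end{proof}

\begin{Lemma}\label{fixed}
If $t\in\OD$ and $\|t\|<1$, then there is a point $\beta\in\D$ with $t(\beta)=\beta$.
\end{Lemma}

\begin{proof}
We have $z-t=-t(0)+zv$ with $\|v-1\|<1$. By Lemma \ref{inverse}, the image of $z-t$ is the disc $|w+t(0)|<1$, which contains $0$.
\end{proof}

\section{Winding numbers of Pell solutions}

We use the Pell equation in the form
\begin{equation}\label{Pell}
x^2+bxy+y^2=1,
\end{equation}
which is suitable in every characteristic. If $u+u^{-1}=b$, its left-hand side is $(x+uy)(x+u^{-1}y)$. We first attach an integer to every analytic solution:

\begin{Proposition}\label{winding}
Let $b=b_0+zv$, where $b_0\in k$ and $v$ is a unit of $\OD$ with $\|v\|>\max\{1,|b_0|\}$. Let $x,y\in\OD$ satisfy \eqref{Pell}. Then there is an integer $n$ such that
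\[
|x(a)+u\,y(a)|=|u|^n
\]
for all $a\in\D$ and $u\in k^\times$ with $u+u^{-1}=b(a)$.
\end{Proposition}

\begin{proof}
Let $\rho=\|v\|$. Since $|b_0|<\rho$, Lemma \ref{inverse} shows that $b$ is an isomorphism from $\D$ onto the disc $|w|<\rho$. Let $\psi$ be its inverse. Since $\rho>1$, the condition $|u+u^{-1}|<\rho$ defines the annulus $\rho^{-1}<|u|<\rho$. On this annulus,
\[
U(u)=x\bigl(\psi(u+u^{-1})\bigr)+u\,y\bigl(\psi(u+u^{-1})\bigr)
\]
is a convergent Laurent series, and \eqref{Pell} says that $U(u)U(u^{-1})=1$. By Lemma \ref{units}(i), we have $|U(u)|=C|u|^n$. The same identity gives $C^2=1$. Finally, if $u+u^{-1}=b(a)$, then $u$ lies in the annulus and $U(u)=x(a)+u\,y(a)$.
\end{proof}

We now choose $b$ to interpolate between $c+c^{-1}$ at $z=0$ and $ct+(ct)^{-1}$ at $z=t$.

\begin{definition}
Let $R$ be a commutative ring, let $z\in R$, and let $t,c,d,e\in R^\times$. Set
\[
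g=t^{-1}\bigl(ct+c^{-1}t^{-1}-c-c^{-1}\bigr),\qquad b=c+c^{-1}+zg.
\]
We say that $\Pow_t(c,d,e)$ \emph{holds in $R$} if there are $x,y,h_1,h_2\in R$ such that
\begin{equation}\label{Poweq}
x^2+bxy+y^2=1,\qquad x+cy-e=zh_1,\qquad x+cty-de=(z-t)h_2.
\end{equation}
\end{definition}

Let $\Lambda=\Z[t,t^{-1},z]$, where $t$ and $z$ are indeterminates.

\begin{Proposition}\label{power}
\begin{enumerate}[label=(\roman*)]
\item For all $m,n\in\Z$, the relation $\Pow_t(t^m,t^n,t^{mn})$ holds in $\Lambda$.
\item Let $t,c,d,e$ be units of $\OD$, with $\|t\|<1$ and $\|c\|=\|t\|^m$ for some $m\in\Z$. If $\Pow_t(c,d,e)$ holds in $\OD$, then there is $n\in\Z$ such that
\[
\|d\|=\|t\|^n,\qquad \|e\|=\|t\|^{mn}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The ring $\Z[u,u^{-1}]$ is free with basis $1,u$ over $\Z[w]$, where $w=u+u^{-1}$. Write $u^n=X_n(w)+uY_n(w)$. Replacing $u$ by $u^{-1}$ and multiplying, we get
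\[
X_n^2+wX_nY_n+Y_n^2=1.
\]
Take $c=t^m$, $x=X_n(b)$ and $y=Y_n(b)$. Modulo $z$ we have $b\equiv c+c^{-1}$, and hence $x+cy\equiv c^n=t^{mn}$. Modulo $z-t$ we have $b\equiv ct+(ct)^{-1}$, and hence $x+cty\equiv(ct)^n=t^nt^{mn}$.

(ii) Let $\theta=\|t\|$ and $M=\max\{|m|,|m+1|\}\ge1$. The four units $ct$, $c^{-1}t^{-1}$, $c$, $c^{-1}$ have norms
\[
\theta^{m+1},\quad\theta^{-m-1},\quad\theta^{m},\quad\theta^{-m}.
\]
Exactly one of these equals $\theta^{-M}$, and the others are smaller. Hence $g$ is a unit of norm $\theta^{-M-1}$. Write $c+c^{-1}=b_0+zf$ with $b_0\in k$. Both $|b_0|$ and $\|f\|$ are at most $\theta^{-M}$. Therefore $b=b_0+z(g+f)$ satisfies the hypothesis of Proposition \ref{winding}. Let $n$ be the integer that it attaches to $(x,y)$.

First take $a=0$ and $u=c(0)$. The second equation in \eqref{Poweq} and Lemma \ref{units}(ii) give
\[
\|e\|=|e(0)|=|c(0)|^n=\theta^{mn}.
\]
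Next let $\beta$ be as in Lemma \ref{fixed}, and take $a=\beta$ and $u=c(\beta)t(\beta)$. Since $\beta=t(\beta)$, we have $b(\beta)=u+u^{-1}$. The third equation in \eqref{Poweq} gives
\[
\|d\|\,\|e\|=|d(\beta)e(\beta)|=|u|^n=\theta^{(m+1)n}.
\]
Dividing, we obtain $\|d\|=\theta^n$.
\end{proof}

\section{Rings of analytic functions}\label{ringsection}

By an \emph{elementary system} we mean a finite system $E$ of equations in unknowns $n_1,\dots,n_N$, each of one of the forms
\[
n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l.
\]
By introducing new unknowns, any polynomial equation over $\Z$ can be effectively replaced by an elementary system. We will use the negative solution of Hilbert's tenth problem in the following form:

\begin{theorem}(\cite{DPR,Mat})\label{DPRM}
No algorithm decides whether an elementary system has a solution in $\Z$.
\end{theorem}

To an elementary system $E$ we attach a system $\Sigma_E(t)$ with coefficients in $\Z[t,z]$. It has unknowns $t'$ and $d_i,d_i'$ for $1\le i\le N$, together with the auxiliary unknowns of \eqref{Poweq}, and it consists of the following conditions:
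\begin{enumerate}[label=(\alph*)]
\item $tt'=1$, and $d_id_i'=1$ for every $i$;
\item $\Pow_t(1,d_i,1)$ for every $i$;
\item $d_i=t$ for every equation $n_i=1$ of $E$;
\item $d_id_j=d_l$ for every equation $n_i+n_j=n_l$ of $E$;
\item $\Pow_t(d_i,d_j,d_l)$ for every equation $n_in_j=n_l$ of $E$.
\end{enumerate}
The inverses that occur in (b) and (e) are written using $t'$ and $d_i'$.

\begin{Proposition}\label{reduction}
\begin{enumerate}[label=(\roman*)]
\item If $E$ has a solution in $\Z$, then $\Sigma_E(t)$ has a solution in $\Lambda$.
\item Let $t\in\OD$ satisfy $\|t\|<1$. If $\Sigma_E(t)$ has a solution in $\OD$, then $E$ has a solution in $\Z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (i), take $d_i=t^{n_i}$ and apply Proposition \ref{power}(i).

For (ii), condition (a) says that $t$ and the $d_i$ are units. By (b) and Proposition \ref{power}(ii) with $m=0$, we have $\|d_i\|=\|t\|^{n_i}$ for integers $n_i$. These are unique because $0<\|t\|<1$. By (c) and (d), they satisfy the equations of $E$ of the first two forms. By (e) and Proposition \ref{power}(ii) with $m=n_i$, they satisfy those of the third form.
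\end{proof}

Theorem \ref{A} is the case of an inclusion in the following:

\begin{theorem}\label{rings}
Let $R$ be a commutative ring with elements $\pi_R\in R^\times$ and $z_R\in R$. Suppose that there is a ring homomorphism $R\to\OD$ sending $\pi_R$ to $\pi$ and $z_R$ to $z$. Then Hilbert's tenth problem for $R$ with coefficients in $\Z[\pi_R,z_R]$ is undecidable.
\end{theorem}

\begin{proof}
We have homomorphisms $\Lambda\to R\to\OD$, the first of which sends $t$ to $\pi_R$ and $z$ to $z_R$. By Proposition \ref{reduction}, the system $\Sigma_E(\pi_R)$ has a solution in $R$ if and only if $E$ has a solution in $\Z$. Now apply Theorem \ref{DPRM}.
\end{proof}

\begin{Corollary}\label{spaces}
Let $X$ be a rigid analytic space over $k$, let $P$ be a smooth point of $X$, and let $f\in\mathcal O(X)$ satisfy $df(P)\ne0$. For every sufficiently large integer $m$, Hilbert's tenth problem for $\mathcal O(X)$ with coefficients in $\Z[\pi,z_X]$ is undecidable, where $z_X=\pi^{-m}(f-f(P))$.
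\end{Corollary}

\begin{proof}
The point $P$ has a neighborhood isomorphic to a polydisc. Restricting to a small disc in a suitable direction, we get a map $\iota:\D\to X$ such that $f\circ\iota=f(P)+zv$, with $v$ a unit. Let $\psi$ be the inverse of $f\circ\iota$ given by Lemma \ref{inverse}. If $|\pi|^m\le\|v\|$, then $j(z)=\iota\bigl(\psi(f(P)+\pi^mz)\bigr)$ defines a map $\D\to X$ with $j^*z_X=z$. Apply Theorem \ref{rings} to $j^*$.
\end{proof}

Taking $k=\C_p$ and $t=p$ in Proposition \ref{reduction}, we also see that the best $p$-adic radius of convergence of a solution cannot be computed, even roughly:

\begin{Corollary}
Let $p$ be a prime. There is no algorithm which, given a polynomial system over $\Z[z]$, answers ``yes'' whenever the system has a solution in $\Z[1/p][z]$, and answers ``no'' whenever it has no solution in power series converging on the open unit disc of $\C_p$.
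\end{Corollary}

\section{Diophantine norm estimates}\label{estimates}

To use Proposition \ref{reduction}(ii) in a field, we must express two things by equations: that the unknowns are analytic, and that $\|t\|<1$. This is done in Propositions \ref{bounded} and \ref{small}, respectively.

\subsection{Excluding poles}
Let $\ell=4$ if $\kt$ has characteristic $3$, and let $\ell=3$ otherwise. For $f$ in a field $K\subseteq\MD$ containing $z$, we say that $\Bd(f)$ \emph{holds in $K$} if there are $y_1,y_2\in K$ with
\begin{equation}\label{Bdeq}
y_1^\ell=1+zf^\ell,\qquad y_2^\ell=1+(zf)^\ell.
\end{equation}

\begin{Proposition}\label{bounded}
\begin{enumerate}[label=(\roman*)]
\item If $f\in\Tate$ and $\|f\|<1$, then $\Bd(f)$ holds in $\Frac\Tate$.
\item If $\Bd(f)$ holds in $\MD$, then $f\in\OD$ and $\|f\|\le1$.
\end{enumerate}
\end{Proposition}

We need the following form of the principle from \cite[\S4.5]{Berk} mentioned in the introduction, for which we give a direct proof:

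\begin{Lemma}\label{Fermat}
Let $g,y\in\MD$ satisfy $y^\ell=1+g^\ell$, and suppose that $g$ vanishes at $0$. Then $g\in\OD$ and $\|g\|\le1$.
\end{Lemma}

\begin{proof}
We may assume that $g\ne0$. For $a\in\D$, let $\varphi_a(r)=|g|_{a,r}$. We claim that the closed subset $\{r:\varphi_a(r)=1\}$ of $(0,1)$ is open.

Suppose that $\varphi_a(r_0)=1$ and that $\varphi_a$ is not constant near $r_0$. By (N1), we have $Cr_0^j=1$ for some $C\in|k^\times|$ and $j\neq0$, so $r_0\in|k^\times|$. By (N3), the functions $g$ and $y$ have reductions $\widetilde g,\widetilde y\in\kt(s)$, and $\widetilde y^{\,\ell}=1+\widetilde g^{\,\ell}$. The Fermat curve of degree $\ell$ over $\kt$ is smooth of positive genus, so $\widetilde g$ is constant by L\"uroth's theorem. Hence $|g-c|_{a,r_0}<1$ for some $c\in k$ with $|c|=1$. By continuity, $|g-c|_{a,r}<1$ for all $r$ near $r_0$, and then $\varphi_a(r)=1$ for these $r$. This contradiction proves the claim.

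It follows that if $\varphi_a$ is less than $1$ somewhere on $(0,1)$, then it is less than $1$ everywhere. This applies to $a=0$, because $g(0)=0$. By (N2), it then applies to every $a\in\D$. Letting $r\to0$ in (N1), we see that $g$ has no pole at $a$. Thus $g\in\OD$, and $\|g\|=\sup_r\varphi_0(r)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
(i) Since $\ell$ is invertible in $k^\circ$, the binomial series for $(1+X)^{1/\ell}$ has coefficients in $k^\circ$. It therefore converges in $\Tate$ at $X=zf^\ell$ and at $X=(zf)^\ell$.

(ii) If $f$ had a pole of order $j\geq1$ at $0$, then $\ord_0(1+zf^\ell)=1-\ell j$ would not be divisible by $\ell$. Hence $zf$ vanishes at $0$. Lemma \ref{Fermat}, applied to $g=zf$, gives $zf\in\OD$ and $\|zf\|\le1$. The same then holds for $f$.
\end{proof}

\subsection{A strict inequality}
For elements $\sigma,y$ of a commutative ring, we write
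\[
\sigma*y=(1+2y)^2\sigma+y^2+y.
\]
This operation changes the generator of the quadratic extension $X^2+X=\sigma$ from $X$ to $(1+2y)X+y$. We have the polynomial identities
\begin{equation}\label{star}
1+4(\sigma*y)=(1+2y)^2(1+4\sigma),\qquad(\sigma*y)*y'=\sigma*(y+y'+2yy').
\end{equation}
For $t$ in a field $K\subseteq\MD$ containing $\pi$ and $z$, we say that $\Sm(t)$ \emph{holds in $K$} if there are $y_1,y_2,h\in K$ such that $\Bd(h)$ holds in $K$ and
\begin{equation}\label{Smeq}
\Bigl(\frac z\pi*y_1\Bigr)\Bigl(\frac{\pi t}z*y_2\Bigr)=\pi h.
\end{equation}
After multiplication by $\pi z$, this is a polynomial equation with coefficients in $\Z[\pi,z]$.

\begin{Proposition}\label{small}
\begin{enumerate}[label=(\roman*)]
\item If $t\in k$ and $0<|t|<1$, then $\Sm(t)$ holds in $\Frac\Tate$.
\item If $t$ is a unit of $\OD$ with $\|t\|=1$, then $\Sm(t)$ does not hold in $\MD$.
\end{enumerate}
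\end{Proposition}

The next lemma is one step of the arithmetic--geometric mean of Gauss and Landen. Its quadratic convergence over $p$-adic fields was studied by Henniart--Mestre \cite{HM}.

\begin{Lemma}\label{AGM}
Let $\sigma,\tau\in k(z)$ be non-constant, and suppose that $\epsilon=\sigma\tau$ lies in $k$ and satisfies $0<|\epsilon|<1$. Then there are $y_1,y_2\in k(z)$ such that $\sigma'=\sigma*y_1$ and $\tau'=\tau*y_2$ are non-constant, and $\sigma'\tau'$ is an element of $k$ of absolute value $|\epsilon|^2$.
\end{Lemma}

\begin{proof}
If $k$ has characteristic $2$, take $y_1=\sigma$ and $y_2=\tau$, so that $\sigma'=\sigma^2$ and $\tau'=\tau^2$.

Suppose that $2\ne0$ in $k$. By Hensel's lemma, the polynomial $X^2+X+4\epsilon$ has a root $\delta$ with $|\delta|<1$, and then $|\delta|=|4\epsilon|$. Let $\gamma=1+2\delta$, so that $|\gamma|=1$ and $\gamma^2=1-16\epsilon$. With $\xi=1+4\sigma$, we have
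\[
1+4\tau=1+\frac{16\epsilon}{\xi-1}=\frac{\xi-\gamma^2}{\xi-1}.
\]
Define
\[
\sigma'=\frac{(\xi-\gamma)^2}{16\gamma\xi},\qquad\tau'=-\frac{\delta^2\xi}{(\xi-\gamma)^2}.
\]
These functions are non-constant, and $\sigma'\tau'=-\delta^2/(16\gamma)$ has absolute value $|\epsilon|^2$. Using $4\delta^2=(1-\gamma)^2$, we compute
\begin{align*}
1+4\sigma'&=\frac{(\xi+\gamma)^2}{4\gamma\xi}=\Bigl(\frac{\xi+\gamma}{2\sqrt\gamma\,\xi}\Bigr)^2(1+4\sigma),\\
1+4\tau'&=\frac{(\xi-1)(\xi-\gamma^2)}{(\xi-\gamma)^2}=\Bigl(\frac{\xi-1}{\xi-\gamma}\Bigr)^2(1+4\tau).
\end{align*}
By the first identity in \eqref{star}, it follows that $\sigma'=\sigma*y_1$ and $\tau'=\tau*y_2$ for some $y_1,y_2\in k(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $\sigma=z/\pi$ and $\tau=\pi t/z$, so that $\sigma\tau=t$.

(i) Apply Lemma \ref{AGM} $j$ times, where $|t|^{2^j}<|\pi|$. By the second identity in \eqref{star}, we obtain $y_1,y_2\in k(z)$ such that $(\sigma*y_1)(\tau*y_2)=\pi h$, with $h\in k$ and $|h|<1$. Then $\Bd(h)$ holds by Proposition \ref{bounded}(i).

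(ii) Let $H$ be the completion of $\MD$ for the absolute value $|\cdot|_H=|\cdot|_{0,|\pi|}$. Its residue field is $\kt(s)$, where $s$ is the class of $z/\pi$. Since $|t-t(0)|_H\le|\pi|$ and $|t(0)|=1$, the reductions of $\sigma$ and $\tau$ are $s$ and $\lambda/s$, with $\lambda\in\kt^\times$. Each has a simple pole on $\mathbb P^1_{\kt}$, whereas the poles of $X^2+X$ have even order for every $X\in\kt(s)$. Any solution in $H$ of $X^2+X=\sigma$ or of $X^2+X=\tau$ would be integral and could be reduced. Hence neither equation has a solution in $H$.

Suppose that $\Sm(t)$ holds. By Proposition \ref{bounded}(ii), we have $|\pi h|_H<1$. So one of the two factors in \eqref{Smeq}, say $\omega*y$ with $\omega\in\{\sigma,\tau\}$, has absolute value less than $1$. By Hensel's lemma, $\omega*y=Y^2+Y$ for some $Y\in H$. Also $1+4(\omega*y)\neq0$, so $1+2y\ne0$ by \eqref{star}. Then $X=(Y-y)/(1+2y)$ satisfies
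\[
X^2+X=\frac{(Y-y)(Y+y+1)}{(1+2y)^2}=\frac{(\omega*y)-y^2-y}{(1+2y)^2}=\omega,
\]
which is a contradiction.
\end{proof}

\section{Fields of meromorphic functions}

Let $E$ be an elementary system, and let $w_1,\dots,w_L$ be all the unknowns of $\Sigma_E(t)$, including the auxiliary ones. We now regard $t$ as a further unknown, and let $\Sigma'_E$ be the conjunction of
\[
\Sigma_E(t),\qquad\Bd(t),\qquad\Sm(t),\qquad\Bd(\pi w_1),\ \dots,\ \Bd(\pi w_L).
\]
With the unknowns of \eqref{Bdeq} and \eqref{Smeq} added, this is a finite system of polynomial equations with coefficients in $\Z[\pi,z]$. It is computable from $E$.

\begin{Proposition}\label{fieldreduction}
\begin{enumerate}[label=(\roman*)]
\item If $E$ has a solution in $\Z$, then $\Sigma'_E$ has a solution in $\Frac\Tate$.
\item If $\Sigma'_E$ has a solution in $\MD$, then $E$ has a solution in $\Z$.
\end{enumerate}
\end{Proposition}

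\begin{proof}
(i) By Proposition \ref{reduction}(i), the system $\Sigma_E(t)$ has a solution $w_1,\dots,w_L\in\Lambda$. Choose $M\ge1$ such that $t^Mw_j\in\Z[t,z]$ for all $j$. Since $|k^\times|$ is dense, we can specialize $t$ to an element of $k$ with
\[
|\pi|<|t|^M<1.
\]
The $w_j$ become polynomials in $k[z]$ with $\|\pi w_j\|\le|\pi|\,|t|^{-M}<1$. The conditions $\Bd(t)$ and $\Bd(\pi w_j)$ hold by Proposition \ref{bounded}(i), and $\Sm(t)$ holds by Proposition \ref{small}(i).

(ii) By Proposition \ref{bounded}(ii), the functions $t,w_1,\dots,w_L$ belong to $\OD$, and $\|t\|\le1$. The unknown $t'$ is one of the $w_j$, so the equation $tt'=1$ shows that $t$ is a unit of $\OD$. By Proposition \ref{small}(ii), we have $\|t\|<1$. Now apply Proposition \ref{reduction}(ii).
\end{proof}

\begin{theorem}\label{fields}
Let $K$ be a field with $\Tate\subseteq K\subseteq\MD$. Then Hilbert's tenth problem for $K$ with coefficients in $\Z[\pi,z]$ is undecidable.
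\end{theorem}

\begin{proof}
By Proposition \ref{fieldreduction}, the system $\Sigma'_E$ has a solution in $K$ if and only if $E$ has a solution in $\Z$. Apply Theorem \ref{DPRM}.
\end{proof}

Proposition \ref{fieldreduction} produces solutions on the closed disc and needs them only on the open disc. This leaves room to pass to any affinoid:

\begin{Corollary}\label{affinoids}
Let $A$ be a $k$-affinoid algebra which is a domain of dimension $d\ge1$. There is a power-bounded element $z_1\in A$ such that Hilbert's tenth problem for $\Frac A$ with coefficients in $\Z[\pi,z_1]$ is undecidable.
\end{Corollary}

\begin{proof}
The canonical reduction of $A$ is a reduced variety of pure dimension $d$ over the algebraically closed field $\kt$, so it has a smooth closed point. Let $z_1,\dots,z_d\in A$ be power-bounded lifts of a regular system of parameters at that point. By Bosch's theorem on formal fibers \cite{Bosch}, these functions map the formal fiber over the point isomorphically onto $\D^d$.

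Since $z_1$ is power-bounded and non-constant, $z\mapsto z_1$ defines an embedding $\Tate\to A$. Hence, if $E$ is solvable in $\Z$, then $\Sigma'_E$ is solvable in $\Frac A$ by Proposition \ref{fieldreduction}(i).

Conversely, take a solution of $\Sigma'_E$ in $\Frac A$. Its entries lie in $A[1/q]$ for some nonzero $q\in A$. Since $A$ is a domain, $q$ does not vanish identically on the formal fiber. Choose $a_2,\dots,a_d\in\D$ such that $q(z,a_2,\dots,a_d)\ne0$ in $\OD$. Restriction to this disc gives a $k$-algebra homomorphism $A[1/q]\to\MD$ sending $z_1$ to $z$. By Proposition \ref{fieldreduction}(ii), the system $E$ is solvable in $\Z$. The corollary follows from Theorem \ref{DPRM}.
\end{proof}

Over $\C_p$ the constant $\pi=p$ is already an integer, so it adds nothing to the coefficients. We end by observing that it cannot be dropped for general $k$.

\begin{Remark}[\textbf{The role of the constant $\pi$}]
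Suppose that $\kt$ has characteristic zero. The absolute value is then trivial on $\overline\Q\subset k$, and so
\[
\overline\Q[[z]]\subseteq\OD\subseteq k[[z]].
\]
By the theorem of Ax--Kochen and Ershov (see \cite{Kochen}), the two outer rings have the same decidable first-order theory in the language of rings with a constant for $z$. Hence Hilbert's tenth problem for $\OD$ with coefficients in $\Z[z]$ is decidable for such $k$. By Theorem \ref{A}, it becomes undecidable as soon as one constant $\pi$ with $0<|\pi|<1$ is allowed.
\end{Remark}

\end{document}
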